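\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Communication Spanning Trees Beyond Product Requirements:\\
Breaking the Factor Two and Ruling Out Approximation Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimum communication spanning tree minimizes the average distance between
pairs of vertices, weighted by their requirements. Polynomial time approximation
schemes have long been known for uniform requirements, for product requirements,
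and for two sources of equal weight. For sum requirements, for two weighted
sources, and for three or more sources, the best ratio in general graphs has
remained $2$. We prove that none of these three problems has an approximation
scheme unless $\mathrm P=\mathrm{NP}$, and we give a $1.731$-approximation for all
of them. If the requirement of a pair is a fixed function of the types of its two
vertices, we obtain a dichotomy: unless $\mathrm P=\mathrm{NP}$, a scheme exists
exactly when the matrix of this function has rank at most one. Finally, we show
under Gap-ETH that the exponent of the classical $n^{O(1/\eps)}$-time scheme for
minimum routing cost trees is optimal, even in unweighted graphs.
\end{abstract}

\section{Introduction}

The optimum communication spanning tree problem of Hu~\cite{Hu74} has as input a
connected graph with nonnegative edge lengths and a requirement $\rho(u,v)\ge 0$
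for every pair of vertices. The task is to find a spanning tree $T$ that minimizes
$\sum_{u,v}\rho(u,v)\,d_T(u,v)$. It models the design of a tree network with small
average delay. The case $\rho\equiv 1$, called the minimum routing cost tree (MRCT)
problem, is also used for multiple sequence alignment~\cite{WLBCRT99}.

The best known approximation algorithms exploit structure in the requirements.
Given vertex weights $r$, the two standard models are \emph{product requirements}
$\rho(u,v)=r(u)r(v)$ and \emph{sum requirements} $\rho(u,v)=r(u)+r(v)$. The
resulting problems are abbreviated PROCT and SROCT. The second one contains the
\emph{$p$-source} problem, in which $p$ servers communicate with all vertices and
$r$ is the indicator function of the servers. It also contains the \emph{weighted
two-source} problem, in which two servers have weights $\lambda>1$ and $1$.

PROCT has a polynomial time approximation scheme (PTAS) in every graph. SROCT has
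one in \emph{metric} instances, that is, in complete graphs whose lengths satisfy
the triangle inequality. This leaves two questions. Does SROCT, or at least one of
its few-source cases, have a PTAS in general graphs? And can the known schemes be
made efficient, with a degree that does not grow as the error decreases? We answer
both questions in the negative.

\subsection{Related work}
\begin{description}
\item[Uniform and product requirements]
MRCT is NP-hard~\cite{JLR78}, and the best shortest path tree is a
$2$-approximation~\cite{Wong80}. Wu, Chao and Tang~\cite{WCT00a} improved this ratio
by attaching the vertices to a short central path or subtree. Wu, Lancia, Bafna,
Chao, Ravi and Tang~\cite{WLBCRT99} gave a PTAS with running time $n^{O(1/\eps)}$.
They reduce the problem to the metric closure of the graph and then optimize over
trees with few inner vertices. This was extended to a PTAS for PROCT
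in~\cite{WCT00c}. Exact parameterized algorithms were studied recently by Breitkopf
et al.~\cite{BFHNR26}. We are not aware of an earlier lower bound on the exponent of
an approximation scheme for MRCT.

\item[Sum requirements and few sources]
Wu, Chao and Tang~\cite{WCT00b} gave a $2$-approximation for SROCT.
Wu~\cite{Wu02} gave a PTAS for two sources of equal weight. For two weighted
sources he obtained a PTAS in metric instances and the ratio $2$ in general graphs.
Ravelo and Ferreira~\cite{RF15} found a PTAS for all metric instances of SROCT. The
book~\cite{WC04} surveys this family of problems. To our knowledge, neither a ratio
below $2$ nor any hardness of approximation was known for SROCT in general graphs.

\item[Hardness of approximation]
Our reductions start from H\aa stad's gap theorems for satisfiability and set
splitting~\cite{Has01}, and from Manurangsi's running time lower bound for maximum
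coverage~\cite{Man20}. We state these results where we need them.
\end{description}

\subsection{Our contributions and outline}
\begin{itemize}
\item In Section~\ref{sec:general} we write the cost as the expected distance
between two independent random vertices. For this more general problem we give a
deterministic algorithm with ratio $109/63<1.731$. We also give a short
$n^{O(1/\eps)}$-time scheme for metric instances.
\item In Section~\ref{sec:time} we exclude running time $g(\eps)\,n^{o(1/\eps)}$ for
MRCT under Gap-ETH. Hence the exponent of~\cite{WLBCRT99}, and that of our metric
scheme, is optimal up to a constant factor.
\item In Sections~\ref{sec:ratio} and~\ref{sec:sum} we prove that SROCT is NP-hard
to approximate within any constant below $57/56$. We also rule out a PTAS for every
fixed number $p\ge3$ of sources, and for two sources with any fixed weight ratio
$\lambda>1$. Thus the scheme of~\cite{Wu02} extends in neither direction.
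\item In Section~\ref{sec:types} we classify all requirements that are given by a
fixed matrix of vertex types. Only product requirements admit a PTAS.
\end{itemize}
The results decide whether approximation schemes exist. They do not determine the
best constant ratio for SROCT. All proofs are collected in Appendix~\ref{app}.

\subsection{General notation}
Let $G=(V,E)$ be a connected graph with $n$ vertices and rational lengths
$\ell_e\ge 0$. We write $d$ for distances in $G$ and $d_T$ for distances in a
spanning tree $T$. In a rooted tree, $A_e$ is the set of vertices below the edge
$e$. For $\mu\colon V\to\mathbb R_{\ge0}$ and $A\subseteq V$ let
$\mu(A)=\sum_{v\in A}\mu(v)$. We write $[k]=\{1,\ldots,k\}$, and $\mathbf 1[\cdot]$
denotes an indicator. The error parameter satisfies $0<\eps\le1$. Running times
omit factors that are polynomial in the bit length of the input numbers.

\section{A generalized routing cost problem}
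\label{sec:general}

\begin{definition}[bilinear routing problem]
\label{def:bilinear}
Given $G$ and two rational probability distributions $\mu,\nu$ on $V$, find a
spanning tree $T$ of $G$ that minimizes
\[
\cost(T)=\sum_{u,v\in V}\mu(u)\,\nu(v)\,d_T(u,v).
\]
The minimum is denoted by $\OPT$.
\end{definition}

Up to scaling, PROCT is the case $\mu=\nu$, and SROCT is the case where $\nu$ is
uniform and $\mu$ is proportional to $r$. In MRCT both distributions are uniform.

Put $\sigma=\mu+\nu$, so that $\sigma(V)=2$. Every tree has a \emph{centroid}, which
is a vertex whose removal leaves components of $\sigma$-mass at most $1$. If a set
has masses $a$ and $b$ under $\mu$ and $\nu$, then it separates a random pair with
probability
\[
f(a,b)=a(1-b)+b(1-a).
\]
The first lemma expresses this load through the total mass of the set and the
imbalance between the two distributions.

\begin{lemma}
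\label{lem:load}
Let $T$ be rooted at a centroid. For an edge $e$ of $T$ put $a_e=\mu(A_e)$,
$b_e=\nu(A_e)$, and
\[
c_e=a_e+b_e,\qquad z_e=1-c_e,\qquad w_e=|a_e-b_e|,\qquad f_e=f(a_e,b_e).
\]
Then $\cost(T)=\sum_e\ell_ef_e$ and
\[
f_e=\frac{1-z_e^2+w_e^2}{2}\ \ge\ c_e\Bigl(1-\frac{c_e}2\Bigr)\ \ge\ \frac{c_e}2 .
\]
\end{lemma}

A shortest path tree from the centroid of an optimal tree costs at most
$\sum_e\ell_ec_e$, where the sum is over the edges of the optimal tree. This gives
the known ratio $2$. The full factor is lost only on edges with $a_e=b_e=1/2$, and
such edges are handled better by trees with two centers.

\begin{lemma}
\label{lem:double}
For all $x,y\in V$ one can compute in polynomial time a spanning tree $S_{xy}$ and a
partition $V=V_x\cup V_y$ with the following properties, where $D=d(x,y)$.
\begin{enumerate}
\item[a)] $d(v,y)\ge D/2$ for $v\in V_x$, and $d(v,x)\ge D/2$ for $v\in V_y$.
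\item[b)] $\cost(S_{xy})\le\sum_v\sigma(v)\,d(v,\{x,y\})
+D\cdot f(\mu(V_x),\nu(V_x))$.
\end{enumerate}
\end{lemma}

\begin{algorithm}[ht]
\caption{Best tree with two centers}\label{alg:double}
\KwData{A connected graph $G$ with edge lengths, distributions $\mu,\nu$}
\KwResult{A spanning tree of $G$}
\For{all $x,y\in V$, including $x=y$}{
  Compute $S_{xy}$ as in Lemma~\ref{lem:double} and evaluate its cost\;
}
\Return a tree $S_{xy}$ of minimum cost\;
\end{algorithm}

To analyze Algorithm~\ref{alg:double}, root an optimal tree at a centroid. Call an
edge \emph{heavy} if $c_e>2/3$, and \emph{light} otherwise. As in the uniform
case~\cite{WCT00a}, the heavy edges form a path. We take its ends as the two
centers. The difficulty is that the partition $V_x\cup V_y$ may separate $\mu$ from
$\nu$, which raises the load between the centers from $1/2$ to $1$. However, a
vertex can end up on the wrong side only if it is far from its own center. Moreover,
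on each side only one of the two distributions increases the imbalance by moving.
This leads to the next bound.

\begin{lemma}
\label{lem:charge}
Let $T$ be a spanning tree rooted at a centroid. There are $x,y\in V$ such that, in
the notation of Lemma~\ref{lem:load},
\[
\cost(S_{xy})\le\sum_{e\text{ light}}\ell_e\,\frac{3c_e+w_e}{2}
+\sum_{e\text{ heavy}}\ell_e\,\frac{1+3z_e+w_e}{2}.
\]
\end{lemma}

Averaging this bound with the bound for a shortest path tree gives the ratio.

\begin{theorem}
\label{thm:approx}
Algorithm~\ref{alg:double} runs in polynomial time and returns a spanning tree of
cost at most $\frac{109}{63}\,\OPT$.
\end{theorem}

In a metric instance we may shortcut paths, and so we can use more centers. We
follow the approach of~\cite{WLBCRT99}, which was adapted to sum requirements
in~\cite{RF15}. The purpose of our version is to obtain an exponent that matches
the lower bound below.

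\begin{lemma}
\label{lem:hubs}
Consider a metric instance and let $0<\delta<1$. There are a set $Z$ of at most
$4/\delta+1$ vertices and a spanning tree $T'$ of cost at most $(1+4\delta)\OPT$
that consists of a tree on $Z$ and of leaves attached to $Z$. Every edge of $T'$
between two vertices of $Z$ has load at least $\delta/2$.
\end{lemma}

\begin{theorem}
\label{thm:metric}
Metric instances of the bilinear routing problem have a deterministic
$(1+\eps)$-approximation algorithm with running time $n^{O(1/\eps)}$.
\end{theorem}

\subsection{On reducing the running time}
\label{sec:time}

The scheme of~\cite{WLBCRT99} and that of Theorem~\ref{thm:metric} both enumerate
$\Theta(1/\eps)$ inner vertices. We show that the cost of this enumeration is
unavoidable. The randomized Gap Exponential Time Hypothesis (Gap-ETH) states that,
for some $\gamma>0$, no randomized algorithm with running time $2^{o(m)}$
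distinguishes satisfiable $3$-CNF formulas on $m$ variables from those in which at
most a $1-\gamma$ fraction of the clauses can be satisfied.

\begin{theorem}[Manurangsi~{\cite[Corollary~2]{Man20}}]
\label{thm:man}
Assume Gap-ETH, and fix $\gamma>0$ and any function $g$. Consider set systems of
encoding length $M$ in which some $k$ sets are promised to cover the universe. No
algorithm finds in time $g(k)M^{o(k)}$ a choice of $k$ sets that covers a
$1-1/e+\gamma$ fraction of the universe.
\end{theorem}

Our reduction builds a graph in which good trees have essentially depth two. Their
routing cost is a constant minus the sum of the squared sizes of the branches. We
first remove very large sets greedily, and then give each of $k$ branches a large
private population. The sum of squares then measures how many elements join these
$k$ branches. The effect on the total cost has relative size $\Theta(1/k)$.

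\begin{theorem}
\label{thm:time}
Assume Gap-ETH. For no function $g$ does MRCT have a $(1+\eps)$-approximation scheme
with running time $g(\eps)\,n^{o(1/\eps)}$. This holds for graphs with unit lengths,
and also for metric instances.
\end{theorem}

\subsection{On reducing the approximation ratio}
\label{sec:ratio}

We now show that Theorem~\ref{thm:metric} does not extend to general graphs. A set
is \emph{split} by a $2$-coloring if it contains elements of both colors.

\begin{theorem}[H\aa stad~\cite{Has01}]
\label{thm:has}
For every $\gamma>0$ the following problems are NP-hard.
\begin{enumerate}
\item[a)] Given a family of $4$-element sets, distinguish whether some $2$-coloring
splits all sets, or every $2$-coloring splits at most a $7/8+\gamma$ fraction.
\item[b)] Given a $3$-CNF formula, distinguish whether it is satisfiable, or every
assignment satisfies at most a $7/8+\gamma$ fraction of the clauses.
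\end{enumerate}
\end{theorem}

Suppose that most of $\mu$ lies on a vertex $a$ and most of $\nu$ on a vertex $b$.
Then the remaining mass of $\mu$ prefers to be attached to $b$, and the remaining
mass of $\nu$ prefers $a$. In a metric instance both preferences can be met. In a
graph they compete for intermediate vertices, each of which has only one parent.

\begin{definition}[splitting graph]
\label{def:split}
Let $\mathcal F$ be a family of $4$-element sets and let $K\in\mathbb N$. The graph
$G(\mathcal F,K)$ has two adjacent vertices $a,b$ and $K$ disjoint copies of the
following block. A block has one vertex for each element, adjacent to $a$ and to
$b$. For each set of $\mathcal F$ it has two further vertices, an
\emph{$a$-seeker} and a \emph{$b$-seeker}. Both are adjacent to the four elements of
the set.
\end{definition}

Given a spanning tree $T$, call a block \emph{exceptional} if it meets the $a$--$b$
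path of $T$. For a vertex $v$ in any other block, its \emph{side} is the first
vertex of $\{a,b\}$ on the path of $T$ from $v$ to $a$. An $a$-seeker is
\emph{content} if its side is $a$, and a $b$-seeker is content if its side is $b$.

\begin{lemma}
\label{lem:split}
In every spanning tree of $G(\mathcal F,K)$ at most one block is exceptional. In
each other block, color the elements by their sides. If a set is not split, then one
of its two seekers is not content.

Conversely, suppose that some coloring splits all sets. Then there is a spanning
tree that contains the edge $ab$, and in which every seeker is content and is two
edges away from its side.
\end{lemma}

\begin{theorem}
\label{thm:hard}
The bilinear routing problem is NP-hard to approximate within any constant smaller
than $57/56$.
\end{theorem}

In this reduction both distributions have large support. If $\mu$ is supported on
two vertices, a different conflict arises. The path between the two sources has to
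occupy one literal of each variable, and the clauses can reach the heavier source
cheaply only through the other literals.

\begin{theorem}
\label{thm:two}
For every rational $0<s<1/2$ there is a constant $\alpha_s>1$ such that the bilinear
routing problem is NP-hard to approximate within $\alpha_s$ when $\mu$ consists of
two atoms of masses $1-s$ and $s$.
\end{theorem}

\section{Applications}

\subsection{Sum requirements and multiple sources}
\label{sec:sum}

Theorem~\ref{thm:approx} applies to SROCT directly. To transfer the lower bounds we
make $\nu$ uniform, by replacing the mass of a vertex with a proportional number of
leaves at distance zero.

\begin{theorem}
\label{thm:sroct}
SROCT has a polynomial time $\frac{109}{63}$-approximation algorithm in general
graphs. If $\mathrm P\ne\mathrm{NP}$, then the following hold.
\begin{enumerate}
\item[a)] SROCT has no polynomial time algorithm with a constant ratio below
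$57/56$.
\item[b)] For every fixed rational $\lambda>1$, the two-source problem with weights
$\lambda$ and $1$ has no PTAS.
\item[c)] For every fixed $p\ge3$, the $p$-source problem has no PTAS.
\end{enumerate}
\end{theorem}

Parts b) and c) are sharp in $\lambda$ and $p$. One source is the shortest path tree
problem, and two sources of equal weight admit the PTAS of~\cite{Wu02}.

\subsection{Requirements given by vertex types}
\label{sec:types}

Finally we consider networks with a fixed number of kinds of vertices, where the
traffic between two vertices depends only on their kinds.

\begin{definition}
\label{def:types}
Let $R$ be a fixed symmetric $q\times q$ matrix with nonnegative rational entries.
An instance of $\mathrm{OCT}(R)$ consists of a graph $G$ with edge lengths and a
map $\tau\colon V\to[q]$. The task is to find a spanning tree $T$ that minimizes
$\sum_{u,v}R_{\tau(u)\tau(v)}\,d_T(u,v)$.
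\end{definition}

If $R$ has rank one, all vertices have the same preferences up to scale. Otherwise
two types can be made to prefer different vertices $a$ and $b$, and
Lemma~\ref{lem:split} applies.

\begin{theorem}
\label{thm:dichotomy}
If $R$ has rank at most one, then $\mathrm{OCT}(R)$ has a PTAS. Otherwise there is a
constant $\alpha_R>1$ such that $\mathrm{OCT}(R)$ is NP-hard to approximate within
$\alpha_R$.
\end{theorem}

The first statement is the theorem of~\cite{WCT00c}; the second is new. It shows,
for example, that the PTAS for uniform requirements does not extend to requirements
in $\{1,1+\delta\}$ for any fixed rational $\delta>0$, unless
$\mathrm P=\mathrm{NP}$.

\section{Conclusion and open problems}

Unless $\mathrm P=\mathrm{NP}$, the approximation schemes for communication spanning
trees in general graphs do not extend to sum requirements, to two unequal sources,
to three sources, or to any type matrix of rank at least two. Under Gap-ETH the
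exponent $\Theta(1/\eps)$ is optimal for MRCT and for metric SROCT. The
approximation threshold of SROCT lies between $57/56$ and $109/63$, and we have no
reason to believe that either bound is tight. Trees with more than two centers are a
natural candidate for a better algorithm. It would also be interesting to base
Theorem~\ref{thm:time} on the ordinary Exponential Time Hypothesis.

\appendix
\section{Omitted proofs}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:load}]
An edge $e$ lies on the path between $u$ and $v$ exactly when $A_e$ contains one of
them and not the other. This gives the formula for the cost. For all $a,b$, the
identity $4ab=(a+b)^2-(a-b)^2$ yields
\begin{equation}
\label{eq:f}
f(a,b)=a+b-2ab=\frac{1-(1-a-b)^2+(a-b)^2}{2}.
\end{equation}
Finally, $(1-z_e^2)/2=c_e(1-c_e/2)$, and $c_e\le1$ because the root is a centroid.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
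If $x=y$, take a shortest path tree from $x$ and any partition. Otherwise take a
shortest $x$--$y$ path. It has consecutive vertices $u,u'$ with
$d(x,u)\le D/2\le d(x,u')$. Deleting the edge $uu'$ leaves a forest with roots $x$
and $y$, in which every vertex $v$ has distance exactly $d(v,\{x,y\})$ from its
root.

While some vertex is missing from the forest, follow a shortest path from it to
$\{x,y\}$, and add this path up to its first vertex in the forest. The stated
property is preserved. Let $V_x,V_y$ be the vertex sets of the two final trees, and
let $S_{xy}$ be their union together with the edge $uu'$.

For $v\in V_x$ we have $d(v,x)\le d(v,y)$, and hence
$D\le d(v,x)+d(v,y)\le2d(v,y)$. The case $v\in V_y$ is symmetric, which proves a).
The distance between $x$ and $y$ in $S_{xy}$ is $D$. Routing every pair through its
root, or through both roots if it is separated by the partition, proves b).
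\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
Let $o$ be the root of $T$. Every edge above a heavy edge is heavy. Since
$\sigma(V)=2$, at most two edges at $o$ are heavy. Every other vertex has at most one
heavy edge to a child, because its subtree has mass at most $1$. So the heavy edges
form two edge-disjoint downward paths from $o$. Let $x$ and $y$ be their ends, where
an empty path ends in $o$. Then
\begin{equation}
\label{eq:D}
D=d(x,y)\le\sum_{e\text{ heavy}}\ell_e .
\end{equation}

Let $X$ be the component of $T-o$ that contains $x$, with $X=\emptyset$ if $x=o$.
Define $Y$ in the same way for $y$. Both have $\sigma$-mass at most $1$. Hence there
is a function $\theta\colon V\to[0,1]$ that equals $1$ on $X$, equals $0$ on $Y$, is
constant elsewhere, and satisfies $\sum_v\sigma(v)\theta(v)=1$. Put
\[
a_0=\sum_v\mu(v)\theta(v),\qquad b_0=\sum_v\nu(v)\theta(v),
\]
so that $a_0+b_0=1$. Define also
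\begin{align*}
I&=\sum_v\sigma(v)\bigl(\theta(v)\,d_T(v,x)+(1-\theta(v))\,d_T(v,y)\bigr),\\
J&=\sum_v\bigl(\nu(v)\theta(v)\,d_T(v,x)+\mu(v)(1-\theta(v))\,d_T(v,y)\bigr).
\end{align*}
Clearly $\sum_v\sigma(v)\,d(v,\{x,y\})\le I$.

Let $a'=\mu(V_x)$ and $b'=\nu(V_x)$. The claim is symmetric in $\mu$ and $\nu$, so we
may assume $a'\ge b'$. By~\eqref{eq:f} we have $f(a',b')\le(1+a'-b')/2$. Moreover,
\[
a'\le a_0+\sum_{v\in V_x}\mu(v)(1-\theta(v)),\qquad
b'\ge b_0-\sum_{v\in V_y}\nu(v)\theta(v).
\]
Lemma~\ref{lem:double}\,a) and $d_T\ge d$ therefore give
$\frac D2(a'-b')\le\frac D2(a_0-b_0)+J$. Since $1+a_0-b_0\ge0$,
Lemma~\ref{lem:double}\,b) and~\eqref{eq:D} yield
\begin{equation}
\label{eq:IJ}
\cost(S_{xy})\le I+J+\frac{1+a_0-b_0}{2}\sum_{e\text{ heavy}}\ell_e .
\end{equation}
It remains to find the coefficient of each $\ell_e$ on the right-hand side.

If $e$ is light, then $x,y\notin A_e$, and $\theta$ has a constant value $\theta_e$
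on $A_e$. The coefficient is
\[
c_e+\theta_eb_e+(1-\theta_e)a_e\le c_e+\max\{a_e,b_e\}=\frac{3c_e+w_e}{2}.
\]

If $e$ lies between $o$ and $x$, then $x\in A_e$, $y\notin A_e$, and $\theta=1$ on
$A_e$. The coefficient of $\ell_e$ is $1-c_e=z_e$ in $I$, and $b_0-b_e$ in $J$. Using
$a_0+b_0=1$, the total is
\[
z_e+b_0-b_e+\frac{1+a_0-b_0}{2}=z_e+1-b_e .
\]
If $e$ lies between $o$ and $y$, the coefficients in $I$ and $J$ are $z_e$ and
$1-a_0-a_e$, and the total is $z_e+1-a_e$. Since $\min\{a_e,b_e\}=(1-z_e-w_e)/2$,
the total is at most $(1+3z_e+w_e)/2$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The algorithm builds and evaluates $n^2$ trees, each in polynomial time. Let $T$ be
an optimal tree, rooted at a centroid $o$. We have
\[
\cost(S_{oo})\le\sum_v\sigma(v)\,d_T(v,o)=\sum_e\ell_ec_e .
\]
Let $x,y$ be as in Lemma~\ref{lem:charge}. The output costs at most
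$\frac57\cost(S_{oo})+\frac27\cost(S_{xy})\le\sum_e\ell_eg_e$, where
\[
g_e=\frac{8c_e+w_e}{7}\ \text{ if $e$ is light},\qquad
g_e=\frac{6-2z_e+w_e}{7}\ \text{ if $e$ is heavy}.
\]
By Lemma~\ref{lem:load} it suffices to show $g_e\le\frac{109}{63}f_e$.

If $c_e\le1/2$, then $f_e\ge\frac34c_e$. As $w_e\le c_e$, we get
$g_e\le\frac97c_e\le\frac{12}7f_e$.

Now let $c_e>1/2$, so that $f_e\ge3/8$. A light edge satisfies
$8c_e\le6c_e(2-c_e)=6(1-z_e^2)$. A heavy edge has $0\le z_e<1/3$ and thus
$6-2z_e\le6(1-z_e^2)$. Using $w-6w^2\le1/24$, we obtain in both cases
\[
g_e\le\frac{6(1-z_e^2)+w_e}{7}=\frac{12}7f_e+\frac{w_e-6w_e^2}{7}
\le\frac{12}7f_e+\frac1{168}\le\Bigl(\frac{12}7+\frac1{63}\Bigr)f_e
=\frac{109}{63}f_e .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hubs}]
Root an optimal tree $T$ at a centroid and process its vertices from the bottom up.
If the remaining part of the subtree of $v$ has $\sigma$-mass more than $\delta$,
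mark $v$ and remove that part. At most $2/\delta$ vertices are marked. Let $Z$
consist of the root, the marked vertices, and all their pairwise lowest common
ancestors. Then $Z$ is closed under lowest common ancestors and
$|Z|\le4/\delta+1$. Call the vertices of $Z$ \emph{hubs}.

Every component $Q$ of $T-Z$ has $\sigma(Q)\le\delta$, because its top vertex was not
marked. At most one hub has its parent in $Q$, since the lowest common ancestor of
two such hubs would lie in $Q$.

Obtain $T'$ by joining each vertex other than the root to its nearest proper
ancestor in $Z$. A hub has the same descendants in $T$ and in $T'$. For a hub other
than the root these include a marked vertex, so their mass lies in $(\delta,1]$. By
Lemma~\ref{lem:load}, the edge above this hub has load at least $\delta/2$.

Let $u,v$ have the lowest common ancestor $m$ in $T$. Let $h$ be the first hub on the
path from $m$ to the root. The triangle inequality gives
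\[
d_{T'}(u,v)\le d_T(u,h)+d_T(v,h)=d_T(u,v)+2\,d_T(m,h).
\]
Suppose that an edge $e$ lies between $m$ and $h$. Then its lower end belongs to a
component $Q_e$ of $T-Z$, and we have $m\in Q_e$ and $u,v\in A_e$. One of $u,v$ lies
in $Q_e$. Otherwise both would be descendants of the unique hub whose parent is in
$Q_e$, and so would $m$. For independent $u\sim\mu$ and $v\sim\nu$, this event has
probability at most
\[
\mu(Q_e)\,b_e+\nu(Q_e)\,a_e\le\delta c_e\le2\delta f_e .
\]
Summing over the edges gives $\cost(T')\le(1+4\delta)\cost(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
If $1/\eps>n$, enumerate all spanning trees. Otherwise put $\delta=\eps/6$ and
$\eta=\delta^2/(4n)$, and round all values $\mu(v),\nu(v)$ down to multiples of
$\eta$. Enumerate all sets $Z$ of size $k\le4/\delta+1$ and all trees on $Z$.

An assignment $\pi\colon V\setminus Z\to Z$ completes such a tree to a spanning
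tree. The added edges cost
$\sum_{v\notin Z}f(\mu(v),\nu(v))\,d(v,\pi(v))$, computed with the exact masses. The
\emph{profile} of $\pi$ lists the rounded $\mu$-mass and the rounded $\nu$-mass
assigned to each hub. There are at most $(1/\eta+1)^{2k}$ profiles. Dynamic
programming over the vertices finds, for each attainable profile, an assignment
whose added edges are cheapest. We return the best tree found. The running time is
$(n/\eps)^{O(1/\eps)}=n^{O(1/\eps)}$.

Consider the tree $T'$ of Lemma~\ref{lem:hubs}, and the tree $T''$ computed for the
same hubs, hub tree and profile. The added edges of $T''$ cost no more than those of
$T'$. For an edge between hubs, the exact $\mu$-mass on a given side differs between
the two trees by at most $n\eta$, and so does the $\nu$-mass. On $[0,1]^2$ the
function $f$ is $1$-Lipschitz in each argument. So the load grows by at most
$2n\eta=\delta^2/2$, which is at most a $\delta$ fraction of the load in $T'$. Hence
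$\cost(T'')\le(1+\delta)(1+4\delta)\OPT\le(1+\eps)\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $\mathcal S$ be a family of subsets of a universe of size $N$, and suppose that
some $k$ of the sets cover the universe. We use one call to an approximation scheme
with $\eps=1/(10^4k)$ to find $k$ sets that cover $2N/3$ elements. The graph will
have size polynomial in $k$ and in the input. Since $2/3>1-1/e$, the claim then
follows from Theorem~\ref{thm:man}.

\emph{Construction.}
While some set contains at least $8N/k$ uncovered elements, select it. At most $k/8$
sets are selected. Let $U'$ be the set of elements that remain uncovered, and let
$N'=|U'|$. Every set contains fewer than $8N/k$ elements of $U'$. Put
\[
H=k|\mathcal S|,\qquad t=68kH,\qquad W=32tN/k,\qquad n=136\,tN .
\]
The graph has unit lengths and the following vertices.
\begin{itemize}
\item A root $o$, and $H$ \emph{hubs} $(i,S)\in[k]\times\mathcal S$ adjacent to $o$.
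\item For each $i\in[k]$, there are $W$ \emph{private clients}, adjacent to all hubs
$(i,S)$.
\item For each $u\in U'$, there are $t$ \emph{element clients}, adjacent to all hubs
$(i,S)$ with $u\in S$.
\item Leaves attached to $o$, which bring the number of vertices to $n$.
\end{itemize}
The promise implies that the graph is connected. The number of clients is
$C=32tN+tN'$, and $C+H\le34tN=n/4$.

Root a spanning tree $T$ at $o$ and put $n_e=|A_e|$. Its routing cost over unordered
pairs is
\[
\rc(T)=\sum_en_e(n-n_e)=\sum_v\phi(v),\qquad\text{where}\quad
\phi(v)=\sum_{e:\,v\in A_e}(n-n_e).
\]
The leaves attached to $o$ contribute the same amount $\Gamma$ to every tree.

\emph{A good tree.}
Let $S_1,\ldots,S_k$ cover the universe. Attach all hubs to $o$, and attach each
client to an adjacent hub of the form $(i,S_i)$. Say that $(i,S_i)$ receives
$W+q_i$ clients, where $\sum_iq_i=tN'$. Each of them has $\phi\le2n-(W+q_i)$, and
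each hub has $\phi\le n$. Thus this tree $T^*$ satisfies
\begin{equation}
\label{eq:yes}
\rc(T^*)\le\Gamma+nH+2nC-kW^2-2WtN'
\qquad\text{and}\qquad\rc(T^*)\le2n^2 .
\end{equation}

\emph{An arbitrary tree.}
The graph is bipartite, so all clients have even depth in $T$. Let $F$ be the number
of clients of depth at least $4$. Each edge above a client has $n_e\le C+H\le n/4$,
so these clients have $\phi\ge3n$.

Let $m_h$ be the number of clients of depth $2$ whose parent is the hub $h$. Such a
client $v$ has $\phi(v)=2n-n_h-n_v$, where $n_h$ and $n_v$ are the sizes of the
subtrees of $h$ and $v$. Here $n_h\le m_h+F+H$, and the numbers $n_v$ sum to at most
$C+H$. Therefore
\begin{align}
\rc(T)&\ge\Gamma+2nC+nF-\sum_hm_h^2-C(F+H)-(C+H)\notag\\
&\ge\Gamma+2nC-\sum_hm_h^2-nH .\label{eq:no}
\end{align}

\emph{Decoding.}
Now let $\rc(T)\le(1+\eps)\rc(T^*)$. By~\eqref{eq:yes} and~\eqref{eq:no},
\begin{equation}
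\label{eq:sq1}
\sum_hm_h^2\ge kW^2+2WtN'-2nH-2\eps n^2 .
\end{equation}
Write $m_h=p_h+q_h$, where $p_h$ counts private clients and $q_h$ counts element
clients. For each $i$, let $h_i$ maximize $q_h$ among the hubs $(i,S)$. The values
$p_h$ of these hubs sum to at most $W$. Also $q_h\le8tN/k$ for all $h$, and
$\sum_hq_h\le tN$. Hence
\begin{equation}
\label{eq:sq2}
\sum_hm_h^2\le kW^2+2W\sum_{i=1}^kq_{h_i}+\frac{8t^2N^2}{k}.
\end{equation}
By the choice of $t$ and $\eps$, both $2nH=272\,tNH$ and
$2\eps n^2=36992\,\eps\,t^2N^2$ are at most $4t^2N^2/k$. Combining~\eqref{eq:sq1}
and~\eqref{eq:sq2} gives
\[
tN'-\sum_{i=1}^kq_{h_i}\le\frac{16t^2N^2/k}{2W}=\frac{tN}{4}.
\]
So the $k$ sets of the hubs $h_1,\ldots,h_k$ cover all but at most $N/4$ elements of
$U'$. Together with the sets selected at the start, we have at most $9k/8$ sets that
cover at least $3N/4$ elements. Assign each covered element to one of these sets,
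and keep the $k$ sets with the most assigned elements. They cover at least
$\frac89\cdot\frac34N=\frac23N$ elements.

This proves the claim for unit lengths. Wu et al.~\cite{WLBCRT99} showed that a
spanning tree of the metric closure of a graph can be converted in polynomial time
into a spanning tree of the graph whose routing cost is no larger. Hence the claim
also holds for metric instances.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
There are no edges between different blocks. So all inner vertices of the $a$--$b$
path lie in one block. In any other block, the path from a seeker to $a$ starts with
an element of its set, and this element has the same side as the seeker. If all four
elements have the same side, then both seekers have that side, and one of them is
not content.

For the converse, take the edge $ab$, and attach every element to $a$ or to $b$
according to its color. Attach every seeker to an element of its set that has the
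side it seeks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\mathcal F$ be an instance of Theorem~\ref{thm:has}\,a). In $G(\mathcal F,K)$
give length $2$ to the edge $ab$, length $1$ to the other edges at $a$ and $b$, and
length $0$ to the edges at seekers. Let $\mu$ put mass $3/4$ on $a$ and spread mass
$1/4$ evenly over the $b$-seekers. Let $\nu$ put mass $3/4$ on $b$ and spread mass
$1/4$ evenly over the $a$-seekers.

Fix a spanning tree $T$. Let $a$ and $b$ be their own sides, and declare that all
vertices of an exceptional block have side $a$. Let $\xi$ and $\zeta$ be the
fractions of content $b$-seekers and content $a$-seekers. For $u$ in the support of
$\mu$ and $v$ in the support of $\nu$ define
\[
d'(u,v)=\mathbf 1[u\ne a]+\mathbf 1[v\ne b]
+2\cdot\mathbf 1[\text{$u$ and $v$ have different sides}]\le4 .
\]
Side $a$ has $\mu$-mass $1-\xi/4$ and $\nu$-mass $\zeta/4$. Hence, for independent
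$u\sim\mu$ and $v\sim\nu$,
\begin{equation}
\label{eq:dprime}
\mathbb E[d'(u,v)]=\frac12+2f\Bigl(1-\frac\xi4,\frac\zeta4\Bigr)
=\frac52-\frac{\xi+\zeta}{2}+\frac{\xi\zeta}{4}.
\end{equation}

If all sets can be split, the tree of Lemma~\ref{lem:split} has $\xi=\zeta=1$ and
$d_T\le d'$. Thus $\OPT\le7/4$.

Suppose instead that every coloring splits at most a $7/8+\gamma$ fraction of the
sets. In each block, at least a $1/8-\gamma$ fraction of the sets then has a seeker
that is not content. This follows from Lemma~\ref{lem:split}, and from our
convention in the exceptional block. So $\xi+\zeta\le15/8+\gamma$.

We have $d_T(a,b)\ge2$, and every seeker has distance at least $1$ from $\{a,b\}$.
Therefore $d_T(u,v)\ge d'(u,v)$, unless $u$ or $v$ lies in the exceptional block or
both lie in the same block. This happens with probability at most
$\frac1{2K}+\frac1{16K}<\frac1K$. From~\eqref{eq:dprime} and
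$\xi\zeta\ge\xi+\zeta-1$ we get
\[
\cost(T)\ge\frac94-\frac{\xi+\zeta}{4}-\frac4K\ge\frac{57}{32}-\frac\gamma4-\frac4K .
\]
For suitable constants $\gamma$ and $K$, the ratio of this bound to $7/4$ is
arbitrarily close to $57/56$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $\kappa=1-2s\in(0,1)$ and $\eta=s\kappa/3$. Let $\mu(s_1)=1-s$ and $\mu(s_2)=s$.
For a spanning tree $T$, let $\Pi$ be its $s_1$--$s_2$ path and let $L$ be the length
of $\Pi$. Suppose that the path of $T$ from $v$ to $\Pi$ has length $h(v)$ and ends
at distance $t(v)$ from $s_1$ along $\Pi$. Then $d_T(v,s_1)=h(v)+t(v)$ and
$d_T(v,s_2)=h(v)+L-t(v)$, so
\begin{equation}
\label{eq:two}
\cost(T)=sL+\sum_v\nu(v)\,\psi(v),\qquad\text{where}\quad\psi(v)=h(v)+\kappa\,t(v).
\end{equation}

Take a formula on $m$ variables that is either satisfiable, or in which every
assignment violates at least a $1/9$ fraction of the clauses. By
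Theorem~\ref{thm:has}\,b), distinguishing these cases is NP-hard. Build the following
graph.
\begin{itemize}
\item There are vertices $s_1$, $b$, and $j_0=s_2,j_1,\ldots,j_m$. The edges $s_1b$
and $bj_m$ have length $1$.
\item Each of the two literals of the $i$-th variable is a vertex. It is joined to
$j_{i-1}$ and $j_i$ by edges of length $0$, and to $s_1$ by an edge of length
$\kappa$.
\item Each clause is a vertex, joined to its literals by edges of length $1$.
\end{itemize}
Let $\nu$ put mass $1-\eta$ on $b$ and spread mass $\eta$ evenly over the clauses.
We distinguish three kinds of trees.

\emph{The path $\Pi$ avoids $b$.}
Then $L\ge\kappa$ and $h(b)\ge1$. By~\eqref{eq:two},
$\cost(T)\ge s\kappa+1-\eta=1+2\eta$.

\emph{The path $\Pi$ contains $b$ and a clause.}
Then it contains both edges at $b$ and two edges at the clause. So $L\ge4$ and
$t(b)=1$. Using $2s+\kappa=1$, we get
$\cost(T)\ge4s+(1-\eta)\kappa\ge1+2s-\eta\ge1+2\eta$.

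\emph{The path $\Pi$ contains $b$ and no clause.}
Then it runs through $s_1,b,j_m,\ldots,j_0$ and contains exactly one literal of each
variable. Declare these literals false. We have $L=2$ and $\psi(b)=\kappa$, and all
vertices of $\Pi$ other than $s_1$ and $b$ have $t=2$. The path from a clause $v$ to
$\Pi$ cannot end in $b$, because both neighbors of $b$ are on $\Pi$. If it ends in
$s_1$, then $\psi(v)\ge1+\kappa$. Otherwise $\psi(v)\ge1+2\kappa$. A violated clause
is in the second case, since all its neighbors lie on $\Pi$. So if a fraction
$\omega$ of the clauses is violated, then
\[
\cost(T)\ge2s+(1-\eta)\kappa+\eta(1+\kappa+\kappa\omega)=1+\eta+\eta\kappa\omega .
\]

In the unsatisfiable case, all three kinds of trees cost at least
$1+\eta+\eta\kappa/9$. In the satisfiable case, route $\Pi$ through $b$ and the false
literals, attach the true literals to $s_1$, and attach each clause to a true
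literal. This tree costs exactly $1+\eta$. The ratio of the two values is a constant
greater than $1$ that depends only on $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sroct}]
We may assume $r\not\equiv0$. For $\mu=r/r(V)$ and uniform $\nu$ we have
\[
\sum_{u,v}(r(u)+r(v))\,d_T(u,v)=2n\,r(V)\cost(T).
\]
So the upper bound follows from Theorem~\ref{thm:approx}.

In the instances of Theorems~\ref{thm:hard} and~\ref{thm:two}, the values of $\nu$
have a common denominator of polynomial size. The total edge length $\Lambda$ is
polynomially bounded, and the two thresholds for the cost are constants. Let $M$ be
a multiple of the common denominator. Attach $M\nu(v)$ new leaves to each vertex $v$
by edges of length $0$, and put $r=\mu$, with $r=0$ on the new leaves. The spanning
trees of the two graphs correspond bijectively. The sum-requirement cost of a tree,
divided by $2M$, lies between $\cost(T)$ and $\cost(T)+n\Lambda/M$. A polynomially
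large $M$ makes the error smaller than any given constant. This proves a). With
$s=1/(\lambda+1)$ it proves b).

For c), take $s=1/p$. Before the step above, attach $p-2$ further sources to $s_1$ by
edges of length $0$, and divide the mass $1-s$ equally among them and $s_1$. This
does not change the cost of any tree, and it makes $\mu$ uniform on $p$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The case $R=0$ is trivial. If $R$ has rank one, then $R_{kk}>0$ for some $k$, and
$R_{ij}=R_{ik}R_{jk}/R_{kk}$ for all $i,j$. So the requirements are proportional to
$r(u)r(v)$ with $r(v)=R_{\tau(v)k}$. Such instances have a PTAS in general
graphs~\cite{WCT00c}.

Now let $R$ have rank at least two. Some $2\times2$ minor is nonzero, so there are
indices with $R_{ik}R_{jl}>R_{il}R_{jk}$. Hence there are positive rationals
$\alpha,\beta$ such that
\[
P:=\alpha R_{ik}>P':=\beta R_{il},\qquad Q:=\beta R_{jl}>Q':=\alpha R_{jk}.
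\]
Let $R_{\max}$ be the largest entry of $R$, and put
\[
\Delta=\min\{P-P',\,Q-Q'\},\qquad \Phi_0=2P+3P'+2Q+3Q',\qquad
\eta=\frac{\Delta}{200R_{\max}} .
\]
Choose a constant $K$ with $(1-1/K)(\Phi_0+\Delta/9)\ge\Phi_0+\Delta/10$.

Let $\mathcal F$ be a family in which either all sets can be split, or every coloring
leaves at least a $1/9$ fraction unsplit. By Theorem~\ref{thm:has}\,a),
distinguishing these cases is NP-hard. Give unit lengths to all edges of
$G(\mathcal F,K)$. Put mass $\alpha$ of type $k$ on $a$, and mass $\beta$ of type $l$
on $b$. Spread mass $\eta$ of type $i$ evenly over the $a$-seekers, and mass $\eta$
of type $j$ evenly over the $b$-seekers. The elements have mass $0$ and an arbitrary
type. Writing $m(v)$ for the mass of $v$, consider
\[
\Psi(T)=\sum_{u,v}m(u)\,m(v)\,R_{\tau(u)\tau(v)}\,d_T(u,v)
=2\alpha\beta R_{kl}\,d_T(a,b)+2\eta\,\Phi(T)+\Xi(T).
\]
Here $\Xi(T)\ge0$ is the contribution of the pairs of seekers. The term $\Phi(T)$ is
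the average of $P\,d_T(v,a)+P'd_T(v,b)$ over the $a$-seekers, plus the average of
$Q\,d_T(v,b)+Q'd_T(v,a)$ over the $b$-seekers. Put
$\Psi_0=2\alpha\beta R_{kl}+2\eta\Phi_0$.

If all sets can be split, the tree of Lemma~\ref{lem:split} has $d_T(a,b)=1$,
$\Phi(T)=\Phi_0$, and diameter at most $5$. Hence
\[
\Psi(T)\le\Psi_0+5\,(2\eta)^2R_{\max}=\Psi_0+\frac{\eta\Delta}{10}.
\]

In the other case let $T$ be any spanning tree. A seeker outside the exceptional
block has distance at least $2$ from its side, and at least $3$ from the other vertex
of $\{a,b\}$. So the term of such an $a$-seeker is at least $2P+3P'$ if it is content,
and at least $3P+2P'\ge2P+3P'+\Delta$ if it is not. The same holds for $b$-seekers
with $Q,Q'$ in place of $P,P'$. By Lemma~\ref{lem:split},
$\Phi(T)\ge(1-1/K)(\Phi_0+\Delta/9)\ge\Phi_0+\Delta/10$, and therefore
\[
\Psi(T)\ge\Psi_0+\frac{\eta\Delta}{5}.
\]
The ratio of the two thresholds is a constant greater than $1$ that depends only on
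$R$.

It remains to remove the masses. Let $M$ be a multiple of their common denominator.
Attach to each vertex $v$ exactly $M\cdot m(v)$ leaves of type $\tau(v)$ by edges of
length $0$. This gives an instance of $\mathrm{OCT}(R)$. Pairs of new leaves
contribute exactly $M^2\Psi(T)$ to its objective. Let $n$ be the number of old
vertices. All tree distances are at most $n$, so the remaining pairs contribute
$O(Mn^2+n^3)$. For a polynomially large $M$ this is an arbitrarily small constant
fraction of $M^2$, and a constant gap remains.
\end{proof}

\end{document}
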